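\documentclass{amsart}
\usepackage{amssymb}
\usepackage{algorithm,algorithmic}

\def\bd{\mathbf{d}}\def\be{\mathbf{e}}\def\bg{\mathbf{g}}\def\bs{\mathbf{s}}
\def\bu{\mathbf{u}}\def\bv{\mathbf{v}}\def\bw{\mathbf{w}}\def\bx{\mathbf{x}}
\def\by{\mathbf{y}}\def\bz{\mathbf{z}}
\def\mbE{\mathbb{E}}\def\mD{\mathcal{D}}\def\mF{\mathcal{F}}\def\mM{\mathcal{M}}\def\mN{\mathcal{N}}
\renewcommand{\Re}{\mathbb{R}}
\DeclareMathOperator{\GM}{GM}
\DeclareMathOperator*{\minimize}{minimize}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Polynomial complexity of L-BFGS]{L-BFGS: polynomial worst-case complexity of line-search limited-memory methods for convex problems and nonconvex finite sums}
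\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the worst-case behavior of the limited-memory BFGS method with line search. The available bounds rest on the condition number of the L-BFGS matrices and grow exponentially with the memory $m$. We prove that the standard method, with any Wolfe line search and no safeguard, reduces the optimality gap of a smooth strongly convex function with condition number $\kappa$ by a factor $\varepsilon$ in $O(m\kappa^{3/2}\log(1/\varepsilon))$ iterations. We also prove that it converges on every smooth convex function with bounded level sets. If the initial scaling is averaged over the stored pairs, the rates become those of gradient descent up to a factor $O(m)$, and an example shows that the resulting order $\kappa$ cannot be improved. The main tool is a determinant inequality for the removal of the oldest pair. Since it holds along every sample path, it also yields a stochastic line-search L-BFGS method for nonconvex sums of $N$ terms with complexity $O(N+m\sqrt N\varepsilon^{-2})$.
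\end{abstract}

\maketitle

\section{Introduction}

We consider the problem
\begin{equation}\label{eq:problem}
\minimize_{\bx\in\Re^n}\ \phi(\bx),
\end{equation}
where $\phi$ is smooth and $n$ is too large for an $n\times n$ matrix to be stored. A case of particular interest is the finite sum $\phi=\frac1N\sum_{i=1}^N\phi_i$. The limited-memory BFGS (L-BFGS) method~\cite{nocedal1980,liu1989} is a standard choice for~\eqref{eq:problem}. It performs a line search along $-H_k\nabla\phi(\bx_k)$, where $H_k$ is rebuilt at each iteration from the last $m$ steps and gradient differences. It also supplies the curvature information in many stochastic methods. One of them is the line-search method LSOS-BFGS of di~Serafino, Kreji\'c, Krklec Jerinki\'c and Viola~\cite{lsos}, which is the starting point of this work.

The convergence theory of these methods relies on uniform bounds
\begin{equation}\label{eq:eig}
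\lambda_1I\preceq H_k\preceq\lambda_2I .
\end{equation}
Liu and Nocedal~\cite{liu1989} used bounds of this kind to prove R-linear convergence on strongly convex functions. They were carried over to stochastic methods in~\cite{byrd2016,moritz2016} and to damped updates for nonconvex problems in~\cite{wang2017,zhang2022}, and they are Assumption~3.2 of~\cite{lsos}. For a function with condition number $\kappa$, the sharpest estimates of $\lambda_2/\lambda_1$ are of the form $\kappa^{\Theta(m)}$~\cite{gower2016,zhao2018}, and this growth is real (see Remark~\ref{rem:exp}). The resulting iteration bounds are therefore exponential in $m$, and they say nothing useful for a common value such as $m=10$. They also break down when $\phi$ is convex but not strongly convex.

Much more is known when no pair is discarded. Powell~\cite{powell1976} proved that BFGS with a Wolfe line search converges on convex functions with bounded level sets. His argument follows the trace and the determinant of the matrices from one iteration to the next. It was refined by Byrd and Nocedal~\cite{byrd1989} and has recently led to explicit global rates~\cite{jin2024,rodomanov2024}. It does not apply as it stands to L-BFGS, because $H_{k+1}$ is not an update of $H_k$. For $m=1$ and exact line searches, L-BFGS reduces to the Polak--Ribi\`ere--Polyak method, for which a contraction factor $1-\Omega(\kappa^{-2})$ is proved in~\cite{dasgupta}. Strong global guarantees are also available for quasi-Newton schemes with different updates and steps, see, e.g., \cite{jiang2024,mokhtari2026}. To our knowledge, it has remained open whether L-BFGS itself has complexity polynomial in $\kappa$ and $m$, and whether it converges on general smooth convex functions.

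\subsection*{Contribution and outline of this work}

We answer both questions in the affirmative. The table gives the number of iterations that L-BFGS with a Wolfe line search needs to reach accuracy $\varepsilon$. The constants depend only on the two Wolfe parameters. Here $L$ is the Lipschitz constant of the gradient and $D$ is the diameter of the initial level set. The accuracy is relative in the first row and absolute in the second.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|}
\hline
 & standard scaling & averaged scaling\\ \hline
strongly convex & $O(m\kappa^{3/2}\log(1/\varepsilon))$ & $O(m\kappa\log(1/\varepsilon))$\\
convex & $O(m^2(LD^2/\varepsilon)^3)$ & $O(mLD^2/\varepsilon)$\\ \hline
\end{tabular}
\end{center}
The first column concerns the textbook algorithm~\cite[Section~7.2]{nw}. The second concerns a variant in which the initial matrix is scaled by using all the stored pairs, rather than the last one only.

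We never bound $H_k$ from above. We show instead that discarding the oldest pair can increase the determinant of the inverse Hessian approximation only by a factor that depends on that pair and on the scaling, whatever pairs follow it. This restores a determinant argument of Powell's type: single directions may be poor, but their geometric-mean quality is good. The inequality is purely algebraic, so it also applies to inexact gradients and damped pairs. We use it to analyze a stochastic line-search L-BFGS method for nonconvex finite sums. This method never switches to predefined step lengths, and its complexity is linear in $m$.

Section~\ref{sec:framework} describes the algorithm. Section~\ref{sec:theory} proves the main inequality and the bounds in the table. Section~\ref{sec:stoch} deals with nonconvex finite sums. Section~\ref{sec:example} shows that the order $\kappa$ cannot be improved, and Section~\ref{sec:concl} lists what remains open.

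\subsection*{Notation}

Vectors are in boldface, $\|\cdot\|$ is the Euclidean norm or the induced matrix norm, and $\preceq$ is the ordering of symmetric matrices. For positive numbers $a_0,\ldots,a_{K-1}$ we write $\GM_K(a_k)=(\prod_{k<K}a_k)^{1/K}$. The inequality between arithmetic and geometric means is called AM--GM. We write $\phi^*=\inf\phi$ and $\Delta_k=\phi(\bx_k)-\phi^*$. The symbol $\mbE$ denotes expectation, and ``a.s.'' stands for ``almost surely''.

\section{Algorithmic framework}\label{sec:framework}

Let $(\bs,\by)$ be a pair with $\bs^\top\by>0$. The BFGS update of a positive definite matrix $H$ is the positive definite matrix
\begin{equation}\label{eq:H}
H^+=WHW^\top+\frac{\bs\bs^\top}{\bs^\top\by},\qquad W=I-\frac{\bs\by^\top}{\bs^\top\by}.
\end{equation}
The inverses $B=H^{-1}$ and $B^+=(H^+)^{-1}$ satisfy (see \cite[Chapter~6]{nw})
\begin{equation}\label{eq:B}
B^+=B-\frac{B\bs\bs^\top B}{\bs^\top B\bs}+\frac{\by\by^\top}{\bs^\top\by},\qquad
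\det B^+=\frac{\bs^\top\by}{\bs^\top B\bs}\,\det B .
\end{equation}

Now let $(\bs_j,\by_j)$, $j\ge0$, be pairs with $\bs_j^\top\by_j>0$. For $\theta>0$ and $0\le i\le k$, let $H_{i,k}(\theta)$ be the result of updating $\theta^{-1}I$ with the pairs $i,\ldots,k-1$, in this order. Let $B_{i,k}(\theta)$ be its inverse, so that $B_{k,k}(\theta)=\theta I$. The L-BFGS matrices with memory $m\ge1$ are
\begin{equation}\label{eq:lbfgs}
H_k=H_{i_k,k}(\theta_k),\qquad B_k=H_k^{-1},\qquad i_k=\max\{0,k-m\}.
\end{equation}
The value $\theta_0>0$ is arbitrary. For $k\ge1$ we consider two scalings, defined through the quotients
\[
\ell_j=\frac{\|\by_j\|^2}{\bs_j^\top\by_j}\ \ge\ \frac{\bs_j^\top\by_j}{\|\bs_j\|^2}.
\]
They are
\[
\text{(S)}\quad\theta_k=\ell_{k-1},\qquad\qquad
\text{(A)}\quad\theta_k=\frac1{k-i_k}\sum_{j=i_k}^{k-1}\ell_j .
\]
Rule (S) is the standard one~\cite{liu1989,nw}. We call (A) the averaged scaling. The two coincide for $m=1$.

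\begin{algorithm}[ht]
\caption{L-BFGS with Wolfe line search}\label{alg:lbfgs}
\begin{algorithmic}[1]
\STATE given $\bx_0\in\Re^n$, $m\ge1$, $0<c_1<c_2<1$
\FOR{$k=0,1,\ldots$}
\STATE set $\bg_k=\nabla\phi(\bx_k)$ and stop if $\bg_k=0$
\STATE set $\bd_k=-H_k\bg_k$, with $H_k$ as in \eqref{eq:lbfgs} and scaling (S) or (A)
\STATE find $t_k>0$ such that $\bx_{k+1}=\bx_k+t_k\bd_k$ satisfies
\begin{equation}\label{eq:wolfe}
\phi(\bx_{k+1})\le\phi(\bx_k)+c_1t_k\bg_k^\top\bd_k,\qquad
\nabla\phi(\bx_{k+1})^\top\bd_k\ge c_2\,\bg_k^\top\bd_k
\end{equation}
\STATE set $\bs_k=\bx_{k+1}-\bx_k$ and $\by_k=\nabla\phi(\bx_{k+1})-\bg_k$
\ENDFOR
\end{algorithmic}
\end{algorithm}

The method is stated as Algorithm~\ref{alg:lbfgs}. Step lengths satisfying~\eqref{eq:wolfe} exist if $\phi$ is continuously differentiable and bounded below~\cite[Lemma~3.1]{nw}, and any of them may be used. We measure the quality of the $k$-th direction by
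\begin{equation}\label{eq:q}
q_k=\frac{(\bg_k^\top\bs_k)^2}{\|\bg_k\|^2\,\bs_k^\top\by_k}.
\end{equation}
For a steepest descent step on a function with $L$-Lipschitz gradient one has $q_k\ge1/L$. This is the benchmark for what follows.

\begin{lemma}\label{le:wolfe}
Let $\omega=c_1(1-c_2)$. The iterates of Algorithm~\ref{alg:lbfgs} satisfy
\begin{equation}\label{eq:decrease}
\bs_k^\top\by_k\ge(1-c_2)|\bg_k^\top\bs_k|>0,\qquad
\Delta_k-\Delta_{k+1}\ge\omega\,q_k\|\bg_k\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
The first inequality is the second condition in~\eqref{eq:wolfe}. It gives $(1-c_2)q_k\|\bg_k\|^2\le|\bg_k^\top\bs_k|$. The first condition in~\eqref{eq:wolfe} gives $c_1|\bg_k^\top\bs_k|\le\Delta_k-\Delta_{k+1}$.
\end{proof}

The next lemma collects elementary properties of the update.

\begin{lemma}\label{le:basic}
Let $0\le i\le k$ and $\theta,\theta'>0$.
\begin{enumerate}
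\item[(i)] There are matrices $P_{i,k}$ and $G_{i,k}\succeq0$, depending only on the pairs, such that updating any $H\succ0$ with the pairs $i,\ldots,k-1$ gives $P_{i,k}HP_{i,k}^\top+G_{i,k}$.
\item[(ii)] $B_{i,k}(\theta')\succeq\min\{1,\theta'/\theta\}\,B_{i,k}(\theta)$.
\item[(iii)] $B_{i,k}(\theta)\preceq\theta I+\sum_{j=i}^{k-1}\by_j\by_j^\top/\bs_j^\top\by_j\preceq\big(\theta+\sum_{j=i}^{k-1}\ell_j\big)I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (i) follows from~\eqref{eq:H} by induction, with $P_{i,k}=W_{k-1}\cdots W_i$. It gives $H_{i,k}(\theta')\preceq\max\{1,\theta/\theta'\}H_{i,k}(\theta)$, and inverting yields (ii). For (iii), drop the negative semidefinite term in~\eqref{eq:B}.
\end{proof}

\begin{remark}\label{rem:exp}
The conditioning of the individual pairs does not give a polynomial bound on $\lambda_2/\lambda_1$ in~\eqref{eq:eig}. Let $\be_1,\ldots,\be_{m+1}$ be orthonormal, let $\beta>1$, and take $\bs_j=\be_j+\beta\be_{j+1}$ and $\by_j=\be_j$ for $j=1,\ldots,m$. Then $\by_j=A_j\bs_j$ with $A_j=I-\bs_j\bs_j^\top/\|\bs_j\|^2+\by_j\by_j^\top$. This matrix has two eigenvalues with sum $2$ and product $1/(1+\beta^2)$, and the others equal $1$. Its condition number is therefore at most $4(1+\beta^2)$. Both scalings give $\theta=1$. Since $W_m\cdots W_1\be_1=(-\beta)^m\be_{m+1}$, the L-BFGS matrix $H$ has norm at least $\beta^{2m}$, while $\be_m^\top H\be_m=1$.
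\end{remark}

\section{Convergence theory}\label{sec:theory}

We begin with results that do not involve $\phi$. The first one bounds the effect of discarding the oldest pair, and everything else rests on it.

\begin{lemma}\label{le:forget}
For all $0\le i<k$ and $\theta>0$,
\[
\det B_{i,k}(\theta)\le\Big(1+\frac{\ell_i}{\theta}\Big)\det B_{i+1,k}(\theta).
\]
\end{lemma}

\begin{proof}
Let $\bu=\by_i/\|\by_i\|$ and $\rho=\ell_i/(\theta+\ell_i)$. By Lemma~\ref{le:basic}(iii),
\[
H_{i,i+1}(\theta)\succeq(\theta I+\ell_i\bu\bu^\top)^{-1}=\theta^{-1}(I-\rho\,\bu\bu^\top).
\]
Write $P=P_{i+1,k}$, $G=G_{i+1,k}$ and $\bv=\theta^{-1/2}P\bu$. Let
\[
M=H_{i+1,k}(\theta)=\theta^{-1}PP^\top+G .
\]
By Lemma~\ref{le:basic}(i),
\[
H_{i,k}(\theta)=P\,H_{i,i+1}(\theta)\,P^\top+G\ \succeq\ M-\rho\,\bv\bv^\top .
\]
Moreover, $\bv\bv^\top\preceq\theta^{-1}PP^\top\preceq M$, so that $\bv^\top M^{-1}\bv\le1$. Hence $M-\rho\bv\bv^\top$ is positive definite, and
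\[
\det H_{i,k}(\theta)\ge(1-\rho\,\bv^\top M^{-1}\bv)\det M\ge(1-\rho)\det M .
\]
Since $1-\rho=(1+\ell_i/\theta)^{-1}$, the claim follows by taking reciprocals.
\end{proof}

The matrix $P$ may be exponentially large, as in Remark~\ref{rem:exp}, but it does not appear in the bound. We next follow the determinant along the iterations. We do so for auxiliary matrices that use the pairs of the algorithm and one fixed scaling $\theta$, which we are free to choose afterwards.

\begin{lemma}\label{le:tau}
Let $\tau_k(\theta)=\bs_k^\top B_{i_k,k}(\theta)\,\bs_k/\bs_k^\top\by_k$. For all $K\ge1$ and $\theta>0$,
\[
\prod_{k<K}\tau_k(\theta)\ \ge\ \prod_{k<K}\Big(1+\frac{\ell_k}{\theta}\Big)^{-1}.
\]
\end{lemma}

\begin{proof}
Write $d_{i,k}=\det B_{i,k}(\theta)$ and $\gamma_j=1+\ell_j/\theta$. By~\eqref{eq:B} and Lemma~\ref{le:forget},
\[
\tau_k(\theta)=\frac{d_{i_k,k}}{d_{i_k,k+1}}\ \ge\ \frac{d_{i_k,k}}{d_{i_{k+1},k+1}}\prod_{i_k\le j<i_{k+1}}\gamma_j^{-1}.
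\]
Multiplying over $k<K$ gives
\[
\prod_{k<K}\tau_k(\theta)\ge\frac{d_{0,0}}{d_{i_K,K}}\prod_{j<i_K}\gamma_j^{-1}.
\]
Repeated use of Lemma~\ref{le:forget} gives $d_{i_K,K}\le d_{K,K}\prod_{i_K\le j<K}\gamma_j$. Finally, $d_{0,0}=d_{K,K}=\theta^n$.
\end{proof}

We can now state the inequality that replaces~\eqref{eq:eig}.

\begin{theorem}\label{th:main}
For $k<K$, let $\bg_k\ne0$ be arbitrary vectors, let $\bs_k=-t_kH_k\bg_k$ with $t_k>0$, and let $\by_k$ be arbitrary vectors with $\bs_k^\top\by_k>0$. Here $H_k$ is given by~\eqref{eq:lbfgs} with arbitrary $\theta_k>0$. Then, for every $\theta>0$,
\begin{equation}\label{eq:main}
\prod_{k<K}q_k\ \ge\ \prod_{k<K}\frac{\min\{1,\theta_k/\theta\}}{\big(1+\ell_k/\theta\big)\big(\theta_k+\sum_{j=i_k}^{k-1}\ell_j\big)} .
\end{equation}
\end{theorem}

\begin{proof}
Since $B_k\bs_k=-t_k\bg_k$, we have $(\bg_k^\top\bs_k)^2=(\bg_k^\top H_k\bg_k)(\bs_k^\top B_k\bs_k)$. Therefore
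\[
q_k=\frac{\bg_k^\top H_k\bg_k}{\|\bg_k\|^2}\cdot\frac{\bs_k^\top B_k\bs_k}{\bs_k^\top\by_k}
\ \ge\ \frac{\min\{1,\theta_k/\theta\}\,\tau_k(\theta)}{\theta_k+\sum_{j=i_k}^{k-1}\ell_j},
\]
by items (iii) and (ii) of Lemma~\ref{le:basic}. Multiply over $k$ and apply Lemma~\ref{le:tau}.
\end{proof}

\begin{corollary}\label{co:scalings}
In the setting of Theorem~\ref{th:main}, suppose that $\ell_k\le\Lambda$ for $k<K$. With scaling {\rm(A)},
\begin{equation}\label{eq:A}
\GM_K(q_k)\ge\frac1{2(m+1)\Lambda}.
\end{equation}
With scaling {\rm(S)}, for every $\theta>0$,
\begin{equation}\label{eq:S}
\GM_K\Big(q_k\Big(1+\max\Big\{\frac{\ell_k}\theta,\frac\theta{\ell_k}\Big\}\Big)\Big)\ge\frac1{(m+1)\Lambda}.
\end{equation}
If also $\ell_k\ge\lambda>0$ for $k<K$, then both scalings give
\begin{equation}\label{eq:S2}
\GM_K(q_k)\ge\frac1{(m+1)\Lambda\,\big(1+\sqrt{\Lambda/\lambda}\,\big)} .
\end{equation}
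\end{corollary}

\begin{proof}
Changing $\theta_0$ and rescaling $t_0$ leaves all the pairs and all the $q_k$ unchanged. We may therefore assume $\theta_0=\ell_{K-1}$. Then $\theta_k\le\Lambda$ for all $k<K$.

For (A), take $\theta=\Lambda$ in~\eqref{eq:main}. Each numerator equals $\theta_k/\Lambda$, and each denominator is at most $2(m+1)\theta_k$. This proves~\eqref{eq:A}.

For (S), we have $\theta_k+\sum_{j=i_k}^{k-1}\ell_j\le(m+1)\Lambda$, and $\theta_0,\ldots,\theta_{K-1}$ is a permutation of $\ell_0,\ldots,\ell_{K-1}$. Thus~\eqref{eq:S} follows from~\eqref{eq:main} and the identity
\[
\frac{\min\{1,r\}}{1+r}=\frac1{1+\max\{r,1/r\}},\qquad r=\ell_k/\theta .
\]
Finally, \eqref{eq:S2} follows from~\eqref{eq:A} for (A), and from~\eqref{eq:S} with $\theta=\sqrt{\lambda\Lambda}$ for (S).
\end{proof}

We now return to Algorithm~\ref{alg:lbfgs}.

\begin{assumption}\label{ass:convex}
The function $\phi$ is convex, attains its minimum, and has an $L$-Lipschitz gradient.
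\end{assumption}

Under this assumption $\|\by_k\|^2\le L\,\bs_k^\top\by_k$~\cite[Theorem~2.1.5]{nesterov}, that is, $\ell_k\le L$. In the next two theorems $\bx_K$, $K\ge1$, is any iterate generated by the algorithm. We pass from a geometric mean to a rate by AM--GM, as is done for BFGS in~\cite{jin2024}.

\begin{theorem}\label{th:strong}
Let Assumption~\ref{ass:convex} hold, let $\phi$ be $\mu$-strongly convex, and set $\kappa=L/\mu$. Then Algorithm~\ref{alg:lbfgs} satisfies
\begin{align*}
\Delta_K&\le\Big(1-\frac{2\omega}{(m+1)\,\kappa\,(1+\sqrt\kappa)}\Big)^K\Delta_0&&\text{with scaling {\rm(S)}},\\
\Delta_K&\le\Big(1-\frac{\omega}{(m+1)\,\kappa}\Big)^K\Delta_0&&\text{with scaling {\rm(A)}}.
\end{align*}
\end{theorem}

\begin{proof}
Strong convexity gives $\|\bg_k\|^2\ge2\mu\Delta_k$ and $\ell_k\ge\mu$. By~\eqref{eq:decrease},
\[
0\le\Delta_{k+1}/\Delta_k\le1-2\mu\omega q_k .
\]
Applying AM--GM twice, we get
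\[
\frac{\Delta_K}{\Delta_0}\le\Big(1-\frac{2\mu\omega}K\sum_{k<K}q_k\Big)^K\le\big(1-2\mu\omega\GM_K(q_k)\big)^K .
\]
Now use~\eqref{eq:S2} or~\eqref{eq:A}, with $\lambda=\mu$ and $\Lambda=L$.
\end{proof}

Without strong convexity the quotients $\ell_k$ have no positive lower bound. However, a very small $\ell_k$ forces $q_k$ to be small in proportion, and this is enough to use~\eqref{eq:S}.

\begin{theorem}\label{th:convex}
Let Assumption~\ref{ass:convex} hold, and let the set $\{\bx:\phi(\bx)\le\phi(\bx_0)\}$ have finite diameter $D$. Then Algorithm~\ref{alg:lbfgs} satisfies
\begin{align*}
\Delta_K&\le LD^2\Big(\frac{6(m+1)^2}{\omega(1-c_2)^2K}\Big)^{1/3}&&\text{with scaling {\rm(S)}},\\
\Delta_K&\le\frac{2(m+1)LD^2}{\omega K}&&\text{with scaling {\rm(A)}}.
\end{align*}
In particular, either the algorithm stops at a minimizer, or $\phi(\bx_k)\to\phi^*$ and every limit point of $\{\bx_k\}$ is a minimizer.
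\end{theorem}

\begin{proof}
We may assume $\Delta_K>0$. The sequence $\{\Delta_k\}$ decreases, so all iterates lie in the level set. Hence $\|\bs_k\|\le D$, and convexity gives $\Delta_k\le D\|\bg_k\|$. By~\eqref{eq:decrease},
\begin{equation}\label{eq:sumq}
\sum_{k<K}q_k\le\frac{D^2}\omega\sum_{k<K}\frac{\Delta_k-\Delta_{k+1}}{\Delta_k^2}
\le\frac{D^2}\omega\sum_{k<K}\Big(\frac1{\Delta_{k+1}}-\frac1{\Delta_k}\Big)\le\frac{D^2}{\omega\Delta_K}.
\end{equation}
With scaling (A), the left-hand side is at least $K/(2(m+1)L)$ by~\eqref{eq:A} and AM--GM. This is the second bound.

Consider scaling (S). From $\ell_k\ge\bs_k^\top\by_k/\|\bs_k\|^2$ and the first inequality in~\eqref{eq:decrease}, we obtain, for $k<K$,
\[
\frac{q_k}{\ell_k}\le\frac{(\bg_k^\top\bs_k)^2\|\bs_k\|^2}{\|\bg_k\|^2(\bs_k^\top\by_k)^2}
\le\frac{D^4}{(1-c_2)^2\Delta_K^2}=:Q .
\]
By~\eqref{eq:S}, AM--GM and~\eqref{eq:sumq}, every $\theta>0$ satisfies
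\[
\frac1{(m+1)L}\le\frac1K\sum_{k<K}q_k\Big(1+\frac L\theta+\frac\theta{\ell_k}\Big)
\le\Big(1+\frac L\theta\Big)\frac{D^2}{\omega K\Delta_K}+\theta Q .
\]
Choose $\theta=1/(2(m+1)LQ)$. Since $\Delta_K\le LD^2/2$, we have $L^2Q\ge1$, and so $1+L/\theta\le3(m+1)L^2Q$. It follows that
\[
K\le\frac{6(m+1)^2L^3D^2Q}{\omega\Delta_K}=\frac{6(m+1)^2}{\omega(1-c_2)^2}\Big(\frac{LD^2}{\Delta_K}\Big)^3,
\]
which is the first bound. The last statement follows from the continuity of $\phi$.
\end{proof}

Since $H_k$ may be very large, one might fear that the line searches hide a large cost. Lemma~\ref{le:tau} excludes this on average. Consider the usual bracketing procedure (see, e.g., \cite{lewis2013}), which starts from $t=1$ and the bracket $(0,\infty)$. If the first condition in~\eqref{eq:wolfe} fails, $t$ becomes the upper end of the bracket. If only the second fails, $t$ becomes the lower end. The next trial is the midpoint if the bracket is bounded, and $2t$ otherwise.

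\begin{corollary}\label{co:evals}
Under the assumptions of Theorem~\ref{th:strong}, let $\theta_0\in[\mu,L]$ and use the bracketing procedure. With either scaling, the total number of trial points in the first $K$ iterations is at most
\[
K\Big(4+\log_2\frac{(m+1)^2\kappa^4}{c_2-c_1}\Big).
\]
\end{corollary}

\begin{proof}
Let $\nu_k=-\bg_k^\top\bd_k/\|\bd_k\|^2=\bs_k^\top B_k\bs_k/\|\bs_k\|^2$. Since $\theta_k\in[\mu,L]$, Lemma~\ref{le:basic} gives
\[
\mu\,\tau_k(L)/\kappa\le\nu_k\le(m+1)L .
\]
Hence $\GM_K(\nu_k)\ge\mu/(2\kappa)$ by Lemma~\ref{le:tau}.

Let $t'<t''$ be the points where the derivative of $t\mapsto\phi(\bx_k+t\bd_k)$ equals $c_2\bg_k^\top\bd_k$ and $c_1\bg_k^\top\bd_k$, respectively. Then
\[
t''\le\nu_k/\mu\le(m+1)\kappa,\qquad t''-t'\ge(c_2-c_1)\nu_k/L .
\]
The first condition in~\eqref{eq:wolfe} holds for $t\le t''$ and the second for $t\ge t'$. Thus the bracket always contains $[t',t'']$. There are at most $2+\log_2((m+1)\kappa)$ trials before the search ends or the bracket becomes bounded, and in the latter case its length is at most $(m+1)\kappa$. Each further unsuccessful trial halves this length. The number of trials at iteration $k$ is therefore at most
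\[
3+\log_2\frac{(m+1)^2\kappa^2L}{(c_2-c_1)\nu_k}.
\]
Summing over $k$ completes the proof.
\end{proof}

\begin{remark}
Theorem~\ref{th:strong} also holds for exact line searches, with $\omega$ replaced by $1/(2\sqrt\kappa)$. Indeed, in this case $|\bg_k^\top\bs_k|=\bs_k^\top\by_k$ and
\[
\Delta_k-\Delta_{k+1}\ge\max\Big\{\frac\mu2\|\bs_k\|^2,\frac1{2L}\|\by_k\|^2\Big\}\ge\frac{\bs_k^\top\by_k}{2\sqrt\kappa}=\frac{q_k\|\bg_k\|^2}{2\sqr t\kappa}.
\]
\end{remark}

\section{A stochastic version for nonconvex finite sums}\label{sec:stoch}

Theorem~\ref{th:main} does not require $\bg_k$ to be a gradient or $\by_k$ to be a difference of gradients. We exploit this in the setting of~\cite{lsos}.

\begin{assumption}\label{ass:sum}
The function $\phi=\frac1N\sum_{i=1}^N\phi_i$ is bounded below, and each $\phi_i$ has an $L$-Lipschitz gradient.
\end{assumption}

A sample $\mM$ is a list of $b$ independent uniform indices, and $f_\mM$ is the mean of the corresponding functions $\phi_i$. Algorithm~\ref{alg:stoch} combines three known ingredients. As in~\cite{lsos}, each iteration uses two samples, the first for the line search and the second drawn after the step length has been chosen. The gradient estimate is the recursive one of~\cite{sarah,spider}. The pair is formed along the step just taken, as in~\cite{schraudolph2007,wang2017}, and is damped by a shift in the spirit of~\cite{li2001}. Some safeguard of this kind is to be expected, since even BFGS can fail on nonconvex functions~\cite{dai2002}.

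\begin{algorithm}[ht]
\caption{Stochastic line-search L-BFGS}\label{alg:stoch}
\begin{algorithmic}[1]
\STATE given $\bx_0\in\Re^n$, $\delta\in(0,L]$ and positive integers $m,l,b$
\FOR{$k=0,1,\ldots$}
\STATE if $l$ divides $k$, set $\bg_k=\nabla\phi(\bx_k)$
\STATE if $\bg_k=0$, set $\bx_{k+1}=\bx_k$ and $\bg_{k+1}=0$, and go to the next iteration
\STATE form $H_k$ from the last (at most $m$) stored pairs, with scaling (S) or (A)
\STATE set $\bu_k=-H_k\bg_k/\|H_k\bg_k\|$ and $p_k=-\bg_k^\top\bu_k$
\STATE draw a sample $\mN_k$ and let $r_k$ be the largest $r\in\{2^{-j}p_k/\delta: j=0,1,\ldots\}$ with
\begin{equation}\label{eq:test}
f_{\mN_k}(\bx_k+r\bu_k)-f_{\mN_k}(\bx_k)-r\,\nabla f_{\mN_k}(\bx_k)^\top\bu_k\le\tfrac12\,r\,p_k
\end{equation}
\STATE set $\bs_k=r_k\bu_k$ and $\bx_{k+1}=\bx_k+\bs_k$
\STATE draw a sample $\mD_k$ and set $\bv_k=\nabla f_{\mD_k}(\bx_{k+1})-\nabla f_{\mD_k}(\bx_k)$, \ $\bg_{k+1}=\bg_k+\bv_k$
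\STATE store the pair $(\bs_k,\by_k)$, where $\by_k=\bv_k+\max\{0,\ \delta-\bs_k^\top\bv_k/\|\bs_k\|^2\}\,\bs_k$
\ENDFOR
\end{algorithmic}
\end{algorithm}

Condition~\eqref{eq:test} is the Armijo condition, with constant $1/2$, for $f_{\mN_k}$ corrected by a linear term so that its gradient at $\bx_k$ equals $\bg_k$. We set
\[
\chi=L/\delta,\qquad J=\lceil\log_2\chi\rceil,\qquad w_k=p_k^2/\|\bg_k\|^2 .
\]
Thus $w_k$ is the squared cosine of the angle between $\bu_k$ and $-\bg_k$. If $\bg_k=0$, we set $p_k=r_k=0$ and $w_k=1$.

\begin{lemma}\label{le:path}
Let Assumption~\ref{ass:sum} hold. For every outcome of the samples, the line search ends with $j\le J$, and for all $k\ge0$ and $K\ge1$
\begin{equation}\label{eq:path}
\frac{p_k}{2L}\le r_k\le\frac{p_k}\delta,\qquad\quad
\sum_{k<K}w_k\ge\frac K{5(m+1)\chi^3}.
\end{equation}
\end{lemma}

\begin{proof}
The left-hand side of~\eqref{eq:test} is at most $Lr^2/2$, so the test holds for $r\le p_k/L$. Since $\chi\le2^J<2\chi$, the claims on the line search follow.

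By construction, $\bs_k^\top\by_k\ge\delta\|\bs_k\|^2$. Moreover, $\|\bv_k\|\le L\|\bs_k\|$, and either $\by_k=\bv_k$ or $\by_k$ is obtained by replacing the component of $\bv_k$ along $\bs_k$ with $\delta\bs_k$. Hence $\|\by_k\|^2\le(L^2+\delta^2)\|\bs_k\|^2$, and
\[
\delta\le\ell_k\le2L\chi,\qquad w_k\ge\delta q_k .
\]
Apply~\eqref{eq:S2}, with $\lambda=\delta$ and $\Lambda=2L\chi$, to the iterations $k<K$ with $\bg_k\ne0$. The geometric mean of their $w_k$ is at least
\[
\frac{\delta}{2(m+1)L\chi\,(1+\sqrt2\chi)}\ge\frac1{5(m+1)\chi^3}.
\]
The remaining iterations have $w_k=1$, and AM--GM completes the proof.
\end{proof}

\begin{theorem}\label{th:stoch}
Let Assumption~\ref{ass:sum} hold and let
\[
b\ge\max\{32\,l\chi^2,\ 16(J+1)\chi^3\}.
\]
After $K$ iterations of Algorithm~\ref{alg:stoch}, draw $R\in\{0,\ldots,K-1\}$ with probabilities proportional to $w_k$. Then
\begin{equation}\label{eq:stoch}
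\mbE\|\nabla\phi(\bx_R)\|^2\le\frac{163\,(m+1)\,\chi^3L\Delta_0}{K}.
\end{equation}
Furthermore, $\liminf_{k\to\infty}\|\nabla\phi(\bx_k)\|=0$ a.s.
\end{theorem}

\begin{proof}
Let $\be_k=\bg_k-\nabla\phi(\bx_k)$, and let $\mF_k$ be the $\sigma$-algebra generated by the samples drawn before iteration $k$. Up to any given iteration, all random variables take finitely many values, so their expectations are finite.

We first bound the error in the line search. Suppose $\bg_k\ne0$. For a differentiable function $h$, put
\[
T_h(r)=h(\bx_k+r\bu_k)-h(\bx_k)-r\nabla h(\bx_k)^\top\bu_k .
\]
Let $Z_k$ be the maximum of $|T_\phi(r)-T_{f_{\mN_k}}(r)|/r^2$ over the $J+1$ values $r=2^{-j}p_k/\delta$, $0\le j\le J$. These values are $\mF_k$-measurable, and $|T_{\phi_i}(r)|/r^2\le L/2$ for every $i$. Bounding the maximum of the squares by their sum gives
\[
\mbE(Z_k^2\,|\,\mF_k)\le\frac{(J+1)L^2}{4b}.
\]
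Set $Z_k=0$ if $\bg_k=0$. By~\eqref{eq:test},
\begin{align*}
\Delta_{k+1}-\Delta_k&=T_\phi(r_k)-r_kp_k-r_k\be_k^\top\bu_k
\le-\tfrac12r_kp_k+r_k^2Z_k+r_k\|\be_k\|\\
&\le-\tfrac12r_kp_k+\tfrac14\delta r_k^2+\frac{2r_k^2Z_k^2}\delta+\frac{2\|\be_k\|^2}\delta\\
&\le-\tfrac14r_kp_k+\frac{2p_k^2Z_k^2}{\delta^3}+\frac{2\|\be_k\|^2}\delta .
\end{align*}
The second line uses Young's inequality twice, and the third uses $\delta r_k\le p_k$. The final bound is trivially true if $\bg_k=0$. By the choice of $b$ and~\eqref{eq:path},
\[
\mbE\Big(\frac{2p_k^2Z_k^2}{\delta^3}\Big)\le\frac{\mbE(p_k^2)}{32L}\le\frac{\mbE(r_kp_k)}{16}.
\]

Next we bound the error in the gradient. The sample $\mD_k$ is independent of $\bx_k$, $\bx_{k+1}$ and $\be_k$. Given these, $\bv_k$ has mean $\nabla\phi(\bx_{k+1})-\nabla\phi(\bx_k)$ and variance at most $L^2r_k^2/b$. Hence
\[
\mbE\|\be_{k+1}\|^2\le\mbE\|\be_k\|^2+L^2\,\mbE(r_k^2)/b .
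\]
Since $\be_k=0$ whenever $l$ divides $k$, we obtain
\[
\sum_{k<K}\mbE\|\be_k\|^2\le\frac{lL^2}b\sum_{k<K}\mbE(r_k^2)\le\frac\delta{32}\sum_{k<K}\mbE(r_kp_k).
\]

Summing the bounds on $\Delta_{k+1}-\Delta_k$ and using $\Delta_K\ge0$, we get $\sum_{k<K}\mbE(r_kp_k)\le8\Delta_0$. Therefore
\[
\sum_{k<K}\mbE(p_k^2)\le16L\Delta_0,\qquad\sum_{k<K}\mbE\|\be_k\|^2\le\delta\Delta_0/4 .
\]
Since $w_k\le1$, we have $w_k\|\nabla\phi(\bx_k)\|^2\le2p_k^2+2\|\be_k\|^2$. Thus
\[
\mbE\sum_{k<K}w_k\|\nabla\phi(\bx_k)\|^2\le32.5\,L\Delta_0\qquad\text{for all }K .
\]
The lower bound on $\sum_{k<K}w_k$ in~\eqref{eq:path} holds for every outcome, so~\eqref{eq:stoch} follows. Letting $K\to\infty$, we see that $\sum_kw_k\|\nabla\phi(\bx_k)\|^2<\infty$ a.s., while $\sum_kw_k=\infty$. This proves the last statement.
\end{proof}

\begin{remark}
Take $l=\lceil\sqrt N\rceil$ and the smallest admissible $b$. The first $K$ iterations use $O(N+K(N/l+(J+1)b))$ values and gradients of the functions $\phi_i$. For $\varepsilon^2\le L\Delta_0$, we thus reach $\mbE\|\nabla\phi(\bx_R)\|^2\le\varepsilon^2$ with
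\[
O\big(N+m\,\chi^6\log^2(2\chi)\,\sqrt N\,L\Delta_0\,\varepsilon^{-2}\big)
\]
evaluations. For fixed $m$ and $\chi$, the order $\sqrt N\varepsilon^{-2}$ is optimal among incremental first-order methods~\cite{peng2026}. This order was obtained for a stochastic L-BFGS method in~\cite{zhang2022}, with step lengths and constants that depend on the bounds~\eqref{eq:eig}. What is new here is the linear dependence on $m$, with step lengths found by a line search. We have not tried to optimize the power of $\chi$. Note that the sample size requires an upper bound on $L$. Note also that the proof needs $\bs_k$ to be parallel to $H_k\bg_k$, so it does not cover the pairs built from averaged iterates in~\cite{byrd2016,lsos}.
\end{remark}

\section{A worst-case example}\label{sec:example}

The bounds of Section~\ref{sec:theory} hold for all Wolfe step lengths. We show that in this generality the order $\kappa$ cannot be improved, even for quadratic functions of two variables. The iterates zigzag, as in the nonsmooth example of Asl and Overton~\cite{asl2021}.

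\begin{theorem}\label{th:lower}
Let $m\ge1$ and $c_1\le1/(12m)$. For every sufficiently large $\kappa$, there are a starting point and step lengths satisfying~\eqref{eq:wolfe} such that Algorithm~\ref{alg:lbfgs}, applied to $\phi(\bx)=(x_1^2+\kappa x_2^2)/2$ with either scaling, gives
\[
\Delta_K\ge\tfrac12\,(1-22/\kappa)^{2K}\Delta_0\qquad\text{for all }K .
\]
\end{theorem}

\begin{proof}
Let $A=\operatorname{diag}(1,\kappa)$ and $\bz=A^{1/2}\bx$, so that $\phi=\|\bz\|^2/2$. In these variables the search direction is $-\widetilde H_k\bz_k$, where $\widetilde H_k=A^{1/2}H_kA^{1/2}$. The initial matrix is $A/\theta_k$. A step along a unit vector $\bu$ has $\ell=\bu^\top A\bu$ and produces the update
\[
\widetilde H\ \mapsto\ (I-\bu\bu^\top)\widetilde H(I-\bu\bu^\top)+\bu\bu^\top .
\]
Thus $\widetilde H_k$ depends only on the directions of the previous steps.

We prescribe these directions. Let $a_k=(m+\min\{k,m\})\,m^{-3/2}$ and $\alpha_k=a_k/\sqrt\kappa$, and define the orthonormal vectors
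\[
\bu_k=(\sin\alpha_k,\ (-1)^k\cos\alpha_k)^\top,\qquad
\bw_k=(\cos\alpha_k,\ -(-1)^k\sin\alpha_k)^\top .
\]
For $k\ge1$ put $C_k=\cos(\alpha_{k-1}+\alpha_k)$, $S_k=\sin(\alpha_{k-1}+\alpha_k)$ and $\sigma_k=a_{k-1}+a_k$. Then
\[
\bw_k^\top\bw_{k-1}=-\bu_k^\top\bu_{k-1}=C_k,\qquad
\bu_k^\top\bw_{k-1}=\bw_k^\top\bu_{k-1}=S_k .
\]
If the steps $j<k$ are along $\bu_j$, then
\[
\widetilde H_k=\bu_{k-1}\bu_{k-1}^\top+h_k\bw_{k-1}\bw_{k-1}^\top .
\]
Here $h_k$ is obtained from $\bw_{i_k}^\top A\bw_{i_k}/\theta_k$ by applying the maps $h\mapsto C_j^2h+S_j^2$ for $j=i_k+1,\ldots,k-1$. As $\kappa\to\infty$, we have $\theta_k/\kappa\to1$ for both scalings, and so
\[
\kappa h_k\to\eta_k:=1+a_{i_k}^2+\sum_{j=i_k+1}^{k-1}\sigma_j^2,\qquad\text{where }\ \eta_k+\sigma_k^2\le21 .
\]
The numbers $C_k,S_k,h_k$ do not depend on $k$ for $k\ge2m$, so all the limits in this proof are uniform in $k$.

Define
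\[
\bz_0=-(\kappa\sin\alpha_0,\ \cos\alpha_0)^\top,\qquad
\bz_k=\pi_{k-1}\Big(\frac{h_kC_k}{S_k}\bu_{k-1}-\bw_{k-1}\Big),\quad k\ge1,
\]
where $\pi_k=-\bz_k^\top\bw_k$. Direct computation gives $\pi_0=(\kappa-1)\sin\alpha_0\cos\alpha_0$, \ $\bz_0^\top\bu_0=-(\kappa\sin^2\alpha_0+\cos^2\alpha_0)$, and, for $k\ge1$,
\[
\pi_k=\pi_{k-1}C_k(1-h_k),\qquad
\bz_k^\top\bu_k=-\pi_{k-1}\frac{C_k^2h_k+S_k^2}{S_k},\qquad
-\widetilde H_k\bz_k=\frac{\pi_{k-1}h_k}{S_k}\,\bu_k .
\]
For large $\kappa$ all the $\pi_k$ are positive. Hence the search direction at $\bz_k$ is a positive multiple of $\bu_k$, and this is also true for $k=0$. Moreover, $\bz_{k+1}^\top\bw_k=\bz_k^\top\bw_k$ and $\bz_k^\top\bu_k<0<\bz_{k+1}^\top\bu_k$. So $\bz_{k+1}$ is reached from $\bz_k$ by a positive step along $\bu_k$, and the second condition in~\eqref{eq:wolfe} holds.

Let $\rho_k=-\bz_{k+1}^\top\bu_k/\bz_k^\top\bu_k$. The first condition in~\eqref{eq:wolfe} is equivalent to $(1-\rho_k)/2\ge c_1$. As $\kappa\to\infty$,
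\[
\rho_0\to\frac{a_0}{\sigma_1}\le\frac12,\qquad
\rho_k\to\frac{\sigma_k}{\sigma_{k+1}}\cdot\frac{\eta_{k+1}}{\eta_k+\sigma_k^2}\quad(k\ge1).
\]
If $1\le k<m$, the second factor equals $1$ and the first is at most $1-1/(2m)$. If $k\ge m$, the first factor is at most $1$, and with $i=k-m$ we have
\[
\eta_{k+1}=\eta_k+\sigma_k^2-2a_i\sigma_{i+1}\le\eta_k+\sigma_k^2-4/m .
\]
The second factor is then at most $1-4/(21m)$. Thus $\rho_k\le1-1/(6m)$ for all $k$ when $\kappa$ is large, and~\eqref{eq:wolfe} holds.

Finally, for large $\kappa$ we have $C_k(1-h_k)\ge1-22/\kappa$ and $\pi_0^2\ge\|\bz_0\|^2/2$. Since $\|\bz_K\|\ge\pi_K$, the claim follows.
\end{proof}

For the customary value $c_1=10^{-4}$, the theorem covers all $m\le833$. Together with Theorem~\ref{th:strong}, it shows that for such fixed $m$ and $c_1$ the worst-case complexity with averaged scaling is $\Theta(\kappa\log(1/\varepsilon))$. The steps in the example overshoot the minimizer along the line, and a particular line-search code need not select them.

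\section{Conclusions and outlook}\label{sec:concl}

We proved that L-BFGS with a Wolfe line search has complexity linear in the memory and polynomial in the condition number, and that it converges on smooth convex functions with bounded level sets. The proofs replace the uniform eigenvalue bounds of the existing theory with a bound on the geometric mean of the quality of the directions. The same bound gives a stochastic line-search method for nonconvex finite sums whose complexity is linear in the memory.

These are worst-case guarantees, and they do not explain why L-BFGS is usually much faster than gradient descent. Three questions remain open. For the standard scaling with $m\ge2$, we locate the worst-case exponent of $\kappa$ between $1$ and $3/2$ without determining it. We do not know whether the factor $m$ is necessary. Finally, we do not know whether a polynomial bound holds when the pairs are not formed along the search directions, as in LSOS-BFGS.

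\end{document}
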